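\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\rn{\mathbb R^n}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\e{\mathrm e}

\begin{document}

\title[Sharp bounds for fractional Orlicz-Sobolev functions]{Sharp bounds for functions in fractional Orlicz-Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46E35, 46E30}
\keywords{Fractional Orlicz-Sobolev spaces; boundedness of functions; best constants; rearrangement-invariant spaces; reduction principle}

\begin{abstract}
The best constant is found in the estimate of the supremum of a function on $\rn$ by the Lorentz $L^{n/s,1}$ norm of its fractional difference quotient, for every non-integer order $s\in(0,n)$. As a consequence, the norm of the embedding into $L^\infty(\rn)$ of a fractional Sobolev space built upon any rearrangement-invariant norm is bounded above and below by the same explicit quantity, with optimal constants on both sides. For $s<1$ their ratio is less than $\e$ in every dimension. In Orlicz spaces the upper bound can be approached but, in contrast with the first-order case, it is never reached. A reduction principle for arbitrary rearrangement-invariant domain and target norms is also proved, with constants depending only on $n$.
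\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $s\in(0,n)\setminus\N$ have integer part $m$ and fractional part $\sigma$. The smoothness of order $s$ of a function $u$ on $\rn$ can be measured through its difference quotient, regarded as a function on $(\R^{2n},\nu)$, where
\begin{equation}\label{Ds}
D^su(x,y)=\frac{\nabla^mu(x)-\nabla^mu(y)}{|x-y|^\sigma},\qquad d\nu=\frac{dx\,dy}{|x-y|^n}.
\end{equation}
Requiring that $D^su$ belong to the Orlicz space of a Young function $A$, and that $u,\dots,\nabla^mu$ decay at infinity, defines the fractional Orlicz-Sobolev space $V^{s,A}_d(\rn)$; see \cite{FBS,ACPS_frac}.

Alberico, Cianchi, Pick and Slav\'ikov\'a \cite[Theorems 3.1 and 3.2]{ACPS} proved that this space is embedded into $L^\infty(\rn)$ if and only if
\begin{equation}\label{cond}
\int_0^\infty\Big(\frac t{A(t)}\Big)^{\frac s{n-s}}dt<\infty .
\end{equation}
In that case its members are continuous, and
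\begin{equation}\label{modular}
\|u\|_{L^\infty(\rn)}\le c\,\bigg(\int_{\R^{2n}}A(|D^su|)\,d\nu\bigg)^{\frac sn}.
\end{equation}
They also showed that no such embedding exists for $s>n$. Their constant $c$ comes from the closed graph theorem, so that its dependence on $A$ and $s$ is not visible. The same authors later found the optimal modulus of continuity \cite{ACPS_mod} and the optimal Campanato target \cite{ACPS_camp}.

In the first-order case the constant is completely understood. For $n\ge2$ and functions decaying at infinity,
\begin{equation}\label{first}
\|u\|_{L^\infty(\rn)}\le\frac1{n\omega_n^{1/n}}\int_0^\infty|\nabla u|^*(r)\,r^{\frac1n-1}dr ,
\end{equation}
where $\omega_n$ is the measure of the unit ball. There is equality for radial functions whose profile is decreasing and convex. Hence H\"older's inequality turns \eqref{first} into a sharp estimate for every rearrangement-invariant norm of $\nabla u$; see \cite{Talenti,Ci96,CP}.

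The central result of this paper is the fractional form of \eqref{first}:
\begin{equation}\label{sharp}
\|u\|_{L^\infty(\rn)}\le\frac1{n\kappa_{n,s}^{s/n}}\int_0^\infty(D^su)^*(r)\,r^{\frac sn-1}dr,\qquad
\kappa_{n,s}=\nu\big(\{|D^s\log|\cdot||>1\}\big).
\end{equation}
It holds for all $s\in(0,n)\setminus\N$, and its constant is the best possible. Inequality \eqref{sharp} extends the criterion \eqref{cond} to all rearrangement-invariant norms, and yields an explicit constant in \eqref{modular}.

One would like this constant to be the best one for each $A$, as it is in the first-order case. We prove that this fails for \emph{every} $A$, and we determine by how much it can fail. The ratio of the best constant to the explicit one has supremum $1$. Its minimum $\theta_{n,s}$ is attained at $L^1\cap L^\infty$, and is bounded below in terms of $n$ only. For $s<1$ we compute $\theta_{n,s}$ and show that it exceeds $1/\e$.

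Our last result concerns general targets. The reduction principle \cite[Theorem 3.7]{ACPS} characterizes the embeddings of $V_d^{s,A}(\rn)$ by a one-dimensional inequality. We extend it to arbitrary rearrangement-invariant domain norms, and we identify the norm of the embedding up to factors depending only on $n$. This joins the integer-order theory of \cite{EKP,KP,Mihula} to the uniform estimates of Bourgain, Brezis and Mironescu \cite{BBM} and of Maz'ya and Shaposhnikova \cite{MS} in Lebesgue spaces. Uniform translation and Poincar\'e estimates in Orlicz spaces, as $s\to1$, can be found in \cite{FBS2}.

The proof of \eqref{sharp} rests on a representation formula whose kernel is a power of $D^s\log|\cdot|$. The use of the logarithm as a fundamental solution in the search for best constants of integer order is due to Shafrir \cite{Shafrir} and to Shafrir and Spector \cite{SS}. For $s<1$, the logarithm was shown to solve the fractional $\frac ns$-Laplace equation away from the origin in \cite{DPQ}, and the constant $n\kappa_{n,s}$ was computed by Parini and Ruf \cite{PR}. The closest work to ours in method is that of Le and Wei \cite{LW} on the sharp Trudinger-Moser inequality, which contains the representation formula for test functions when $s<1$. We derive the formula from Frullani's integral, for every order and for every function for which the right-hand side of \eqref{sharp} is finite. None of the embedding theorems of \cite{ACPS_frac,ACPS} is used.

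\section{Background}\label{back}

Throughout, $n\ge1$, $s\in(0,n)\setminus\N$, and
\[
m=[s],\qquad\sigma=s-m,\qquad p=\frac ns,\qquad p'=\frac n{n-s}.
\]
We denote by $e_1$ the first coordinate vector, and set $\omega_0=1$.

\subsection{Rearrangement-invariant spaces and Orlicz spaces}
We refer to \cite[Chapter 2]{BS} for the following material. Given a scalar or vector-valued function $F$ on a non-atomic $\sigma$-finite measure space, $\mu_F(t)$ is the measure of $\{|F|>t\}$, and $F^*$ is the decreasing rearrangement of $|F|$. We say that $F$ \emph{decays} if $\mu_F(t)<\infty$ for every $t>0$. If $k\ge0$ is non-increasing and $Z^*\le k$ a.e., the Hardy-Littlewood inequality gives
\begin{equation}\label{HL}
\int|F||Z|\le\int_0^\infty F^*k\,dr=\int_0^\infty\int_0^{\mu_F(t)}k(r)\,dr\,dt .
\end{equation}

The letters $X$, $Y$ stand for rearrangement-invariant Banach function spaces on $(0,\infty)$, and $\|F\|_X$ means $\|F^*\|_X$. We write $F_1\prec F_2$ if $\int_0^tF_1^*\le\int_0^tF_2^*$ for all $t>0$. This implies $\|F_1\|_X\le\|F_2\|_X$. Also, $F_1+F_2\prec F_1^*+F_2^*$. By a \emph{step function} we mean a finite sum
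\begin{equation}\label{step}
f=\sum_ic_i\chi_{(0,a_i)},\qquad c_i,a_i>0 .
\end{equation}
Every non-negative non-increasing function is a.e. the limit of an increasing sequence of step functions, unless it is zero.

We use the norms $\|F\|_{p,1}=\int_0^\infty F^*(r)r^{-1/p'}dr$ in $L^{p,1}$ and $\max\{\|F\|_{L^1},\|F\|_{L^\infty}\}$ in $L^1\cap L^\infty$. Set
\begin{equation}\label{N}
N(X)=\|r^{-1/p'}\|_{X'}=\sup\{\|f\|_{p,1}:\ \|f\|_X\le1\},
\end{equation}
where $X'$ is the associate space. The supremum can be restricted to step functions. One has $N(L^{p,1})=1$ and $N(L^1\cap L^\infty)=p$.

A Young function $A:[0,\infty)\to[0,\infty]$ is convex, left-continuous, vanishes at $0$, and is not identically $0$ or $\infty$ on $(0,\infty)$. Its Young conjugate is $\widetilde A(t)=\int_0^t\widetilde a$, and $L^A$ carries the Luxemburg norm. By \cite[Lemma 2.3]{Ci04}, condition \eqref{cond} is equivalent to the finiteness of
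\[
I(A)=\int_0^\infty\frac{\widetilde A(t)}{t^{1+p'}}\,dt .
\]
Since $\int_0^\infty\widetilde A(\lambda r^{-1/p'})\,dr=p'\lambda^{p'}I(A)$, Amemiya's formula for the associate norm \cite{HM} reads
\begin{equation}\label{amemiya}
N(L^A)=\inf_{\lambda>0}\frac1\lambda\Big(1+\int_0^\infty\widetilde A(\lambda r^{-1/p'})\,dr\Big)=p^{1/p}\big((p')^2I(A)\big)^{1/p'}.
\end{equation}
The infimum is attained if $I(A)<\infty$.

\subsection{Fractional Sobolev spaces}
Here $\nabla^mu$ is the array of all the $n^m$ partial derivatives of order $m$, with the Euclidean norm, which is invariant under rotations. Unless otherwise stated, functions on $\R^{2n}$ are rearranged with respect to $\nu$. We define $V^s_dX$ as the space of $m$-times weakly differentiable functions $u$ on $\rn$ (measurable, if $m=0$) such that $u,\dots,\nabla^mu$ decay and $\|D^su\|_X<\infty$. Thus $V^s_dL^A=V_d^{s,A}(\rn)$. Set
\[
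S(X)=\sup\{\|u\|_{L^\infty(\rn)}:\ u\in V^s_dX,\ \|D^su\|_X\le1\}.
\]

The measure $\nu$ is invariant under the translations by $(z,z)$, $z\in\rn$, and is homogeneous of degree $n$. Hence, for $a>0$, the dilation $u_a(x)=a^{1/p}u(a^{-1/n}x)$ obeys
\begin{equation}\label{dil}
(D^su_a)^*(r)=(D^su)^*(r/a).
\end{equation}
If $\phi\in C_c^\infty(\rn)$, then $|D^s\phi|\le c\min\{|x-y|^{1-\sigma},|x-y|^{-\sigma}\}$, and $D^s\phi$ vanishes unless $x$ or $y$ lies in the support of $\phi$. Therefore,
\begin{equation}\label{bump}
|D^s\phi|\le c,\qquad\sigma(1-\sigma)\int_{\R^{2n}}|D^s\phi|\,d\nu\le c,\qquad\text{with }c=c(n,\phi).
\end{equation}

For $s<1$, the fractional isoperimetric inequality \cite{AL}, \cite[Section 4]{FS} states that
\begin{equation}\label{iso}
\int_{\R^{2n}}|D^s\chi_E|\,d\nu\ge P_{n,s}\Big(\frac{|E|}{\omega_n}\Big)^{1/p'}\qquad\text{if }|E|<\infty,
\end{equation}
with equality for balls. For the unit ball, integration along the lines of each direction gives
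\begin{equation}\label{P}
P_{n,s}=\frac{2n\omega_n}{s(1-s)}\int_{\{x'\in\R^{n-1}:|x'|<1\}}\big(2\sqrt{1-|x'|^2}\big)^{1-s}dx'
=\frac{2^{2-s}n\omega_n\pi^{\frac{n-1}2}\Gamma(\frac{3-s}2)}{s(1-s)\Gamma(\frac{n+2-s}2)} .
\end{equation}

\section{Main results}\label{main}

Let $L(x)=\log\frac1{|x|}$ and $\ell=\nabla^mL$. Define
\begin{equation}\label{gamma}
\gamma_{n,s}=n\omega_n\int_{\rn}\frac{|\ell(e_1)-\ell(y)|^p}{|e_1-y|^{n+\sigma p}}\,dy,\qquad C_{n,s}=n^{-1/p'}\gamma_{n,s}^{-1/p}.
\end{equation}
The integral converges at $e_1$, at $0$ and at infinity because $\sigma<1$, $mp<n$ and $\sigma>0$, respectively. We shall see in \eqref{GK} that $\gamma_{n,s}=n\kappa_{n,s}$, so that $C_{n,s}$ is the constant in \eqref{sharp}.

\begin{theorem}{\rm{\bf[Sharp $L^\infty$ estimate]}}\label{T1}
Every $u\in V^s_dL^{p,1}$ agrees a.e. with a continuous function vanishing at infinity, and
\begin{equation}\label{T1eq}
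\|u\|_{L^\infty(\rn)}\le C_{n,s}\|D^su\|_{p,1}.
\end{equation}
The constant $C_{n,s}$ cannot be lowered, even for $u\in C_c^\infty(\rn)$.
\end{theorem}

\begin{remark}
For $0<s<1$, the number $\gamma_{n,s}$ is the constant of Parini and Ruf:
\begin{equation}\label{series}
\gamma_{n,s}=2n\omega_n^2\,\Gamma(p+1)\sum_{k=0}^\infty\binom{n+k-1}k\frac1{(n+2k)^p}.
\end{equation}
Indeed, the mean of $|e_1-y|^{-2n}$ over $\{|y|=r\}$ is $(1+r^2)|1-r^2|^{-n-1}$, by \cite[Proposition 4.3]{PR}, or by inspection if $n=1$. Inversion and integration by parts yield $\gamma_{n,s}=2n\omega_n^2p\int_0^1(\log\frac1r)^{p-1}r^{n-1}(1-r^2)^{-n}dr$, and the binomial series gives \eqref{series}. For $1<s<2$ one has $|\ell(e_1)-\ell(y)|=|e_1-y|/|y|$, and the composition formula for Riesz kernels gives
\[
\gamma_{n,s}=n\omega_n\pi^{\frac n2}\,\frac{\Gamma(\frac{n-p}2)^2\,\Gamma(p-\frac n2)}{\Gamma(\frac p2)^2\,\Gamma(n-p)} .
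\]
\end{remark}

The next result shows, in particular, that $V^s_dX$ is embedded into $L^\infty(\rn)$ if and only if $X$ is embedded into $L^{p,1}$.

\begin{theorem}{\rm{\bf[Norm of the embedding into $L^\infty(\rn)$]}}\label{T2}
Set $\theta_{n,s}=S(L^1\cap L^\infty)/(pC_{n,s})$. For every rearrangement-invariant space $X$,
\begin{equation}\label{T2eq}
\theta_{n,s}\,C_{n,s}N(X)\le S(X)\le C_{n,s}N(X).
\end{equation}
Equality holds on the left for $X=L^1\cap L^\infty$, and on the right for $X=L^{p,1}$. Moreover:
\\ {\rm(i)} If $0<s<1$, then
\begin{equation}\label{theta}
\theta_{n,s}=s\Big(\frac{\gamma_{n,s}}{sP_{n,s}}\Big)^{\frac sn}>\frac1\e,\qquad\text{and}\qquad\lim_{s\to0^+}\theta_{n,s}=\frac1\e .
\end{equation}
{\rm(ii)} There exists $c(n)>0$ such that $\theta_{n,s}\ge c(n)$ for every $s\in(0,n)\setminus\N$.
\end{theorem}

By \eqref{amemiya}, Theorems \ref{T1} and \ref{T2} contain the criterion \eqref{cond}. For Orlicz spaces, more can be said.

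\begin{theorem}{\rm{\bf[Best constant in Orlicz spaces]}}\label{T3}
Let $A$ be a Young function satisfying \eqref{cond}. The smallest constant $c$ for which \eqref{modular} holds in $V^{s,A}_d(\rn)$ is $S(L^A)$, and
\begin{equation}\label{T3eq}
\theta_{n,s}\le\frac{S(L^A)}{C_{n,s}\,p^{1/p}\big((p')^2I(A)\big)^{1/p'}}<1 .
\end{equation}
The lower bound is attained when $A(t)=t$ for $t\le1$ and $A(t)=\infty$ for $t>1$. The supremum of the ratio over all Young functions satisfying \eqref{cond} is $1$.
\end{theorem}

Thus, unlike its first-order counterpart, the best constant in \eqref{modular} is not a function of $n$, $s$ and $I(A)$ alone, and \eqref{T3eq} is the most precise estimate possible in terms of these data. We do not have a closed formula for $S(L^A)$ for a general $A$, nor for $\theta_{n,s}$ when $s>1$.

Uniform estimates for general targets call for the normalized measure $\nu_s=\sigma(1-\sigma)\nu$. Let $[u]_{s,X}$ be the norm in $X$ of the rearrangement of $D^su$ with respect to $\nu_s$. The relevant one-dimensional operator is
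\begin{equation}\label{Ts}
T_sf(r)=r^{\frac sn}f(r)+\frac sn\int_r^\infty f(\tau)\,\tau^{\frac sn-1}d\tau,\qquad\text{so that}\qquad T_s\chi_{(0,a)}=a^{\frac sn}\chi_{(0,a)}.
\end{equation}

\begin{theorem}{\rm{\bf[Uniform reduction principle]}}\label{T4}
Let $X$ and $Y$ be rearrangement-invariant spaces. Let $S,H\in[0,\infty]$ be the best constants in the inequalities
\begin{align*}
\|u\|_Y&\le S\,[u]_{s,X}&&\text{for }u\in V^s_dX,\\
\|T_sf\|_Y&\le H\,\|f\|_X&&\text{for non-increasing }f\ge0\text{ in }X.
\end{align*}
There exists $c=c(n)$, independent of $s$, $X$ and $Y$, such that $c^{-1}H\le S\le cH$.
\end{theorem}

\begin{remark}
If $f\ge0$ is non-increasing, then
\[
\frac sn\int_r^\infty f(\tau)\tau^{\frac sn-1}d\tau\le T_sf(r)\le3\int_{r/2}^\infty f(\tau)\tau^{\frac sn-1}d\tau .
\]
Hence, for fixed $s$, the finiteness of $H$ amounts to the Hardy inequality of \cite[Theorem 3.7]{ACPS}, tested on non-increasing functions. However, no multiple of the Hardy operator can replace $T_s$ uniformly as $s\to0$. The pair $X=L^1$, $Y=L^{p'}$ requires a factor of order $1$, whereas $Y=L^\infty$ requires a factor of order $s$.
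\end{remark}

\begin{example}
Let $1\le q<\frac ns$ and $q^*=\frac{nq}{n-sq}$. Minkowski's inequality gives $\|r^{-s/n}T_sf\|_{L^q}\le\frac{q^*}q\|f\|_{L^q}$. Also, $\|g\|_{L^{q^*}}^q\le\frac q{q^*}\|r^{-s/n}g\|^q_{L^q}$ for non-increasing $g\ge0$. Theorem \ref{T4} thus yields
\[
\|u\|_{L^{q^*}(\rn)}^q\le c(n)^q\,\sigma(1-\sigma)\Big(\frac n{n-sq}\Big)^{q-1}\int_{\R^{2n}}|D^su|^q\,d\nu .
\]
For $s<1$ this is the inequality of \cite{MS}, with the same dependence on $s$.
\end{example}

\section{A representation formula}\label{repr}

Let $\Sigma=\mathbb S^{n-1}\times\rn$, with the measure $d\varsigma=|x-y|^{-n}d\mathcal H^{n-1}(x)\,dy$. In the coordinates $(x,y)=r\omega$, with $r=|x|$ and $\omega\in\Sigma$, one has $d\nu=r^{n-1}dr\,d\varsigma(\omega)$. Consequently, if $\Phi$ is homogeneous of degree $-n/q$ on $\R^{2n}$, then
\begin{equation}\label{homog}
\Phi^*(r)=\Big(\frac1{nr}\int_\Sigma|\Phi|^q\,d\varsigma\Big)^{1/q}.
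\end{equation}
Define
\[
G=D^sL,\qquad K=\gamma_{n,s}^{-1}|G|^{p-2}G,
\]
with $K=0$ where $G=0$. These functions are homogeneous of degree $-s$ and $s-n$, respectively. By rotation invariance, $\int_\Sigma|G|^pd\varsigma=\gamma_{n,s}$. Hence
\begin{equation}\label{GK}
G^*(r)=\Big(\frac{\gamma_{n,s}}{nr}\Big)^{1/p},\qquad K^*(r)=C_{n,s}\,r^{-1/p'},\qquad\int_\Sigma K\cdot G\,d\varsigma=1 .
\end{equation}
In particular, by \eqref{HL},
\begin{equation}\label{holder}
\int_{\R^{2n}}|K||F|\,d\nu\le C_{n,s}\|F\|_{p,1}.
\end{equation}

\begin{lemma}\label{frullani}
Assume that $v\in C^\infty(\rn)$ vanishes at infinity and $\|D^sv\|_{p,1}<\infty$. Then
\begin{equation}\label{rep0}
v(0)=\int_{\R^{2n}}K\cdot D^sv\,d\nu .
\end{equation}
If, in addition, $v$ is radial, then
\begin{equation}\label{fru}
\int_0^\infty r^sD^sv(r\zeta)\,\frac{dr}r=v(0)\,G(\zeta)\qquad\text{for a.e. }\zeta\in\R^{2n}.
\end{equation}
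\end{lemma}

\begin{proof}
Suppose first that $v$ is radial. Let $\Theta=\{(x,y):x\ne0,\ y\ne0,\ x\ne y\}$, and let $E\subset\Theta$ be compact. A change of variables gives
\[
\int_E\int_0^\infty r^s|D^sv(r\zeta)|\frac{dr}r\,d\nu(\zeta)=\int_{\R^{2n}}|D^sv|\,\Phi\,d\nu,\qquad\Phi(\zeta)=\int_0^\infty r^{s-n}\chi_E(\zeta/r)\frac{dr}r .
\]
The function $\Phi$ is homogeneous of degree $s-n$. On $\Sigma$ it is bounded and supported in a set of finite measure. By \eqref{homog} and \eqref{HL}, the integral in \eqref{fru} therefore converges absolutely in $L^1_{\rm loc}(\Theta)$.

Set $w_j(x)=\int_{1/j}^jv(rx)\frac{dr}r$. Then $D^sw_j(\zeta)=\int_{1/j}^jr^sD^sv(r\zeta)\frac{dr}r$. On the other hand,
\[
w_j(x)-w_j(e_1)=\int_j^{j|x|}v(te_1)\frac{dt}t-\int_{1/j}^{|x|/j}v(te_1)\frac{dt}t\longrightarrow v(0)L(x)
\]
locally uniformly in $\rn\setminus\{0\}$. Thus $D^sw_j\to v(0)G$ in the sense of distributions in $\Theta$, and \eqref{fru} follows. Both sides of \eqref{fru} are homogeneous, so it holds $\varsigma$-a.e. on $\Sigma$. By \eqref{holder}, Fubini's theorem and \eqref{GK},
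\[
\int_{\R^{2n}}K\cdot D^sv\,d\nu=\int_\Sigma K(\omega)\cdot\int_0^\infty r^sD^sv(r\omega)\frac{dr}r\,d\varsigma(\omega)=v(0).
\]

Finally, $L$ is radial and $O(n)$ acts orthogonally on the arrays $\nabla^mv$. Hence neither side of \eqref{rep0} changes, nor does $\|D^sv\|_{p,1}$, if $v$ is replaced by $v\circ Q$ with $Q\in O(n)$. Averaging over $Q$ reduces \eqref{rep0} to the radial case.
\end{proof}

\begin{proposition}{\rm{\bf[Representation formula]}}\label{P:rep}
Let $u\in V^s_dL^{p,1}$. The function
\[
U(z)=\int_{\R^{2n}}K(x,y)\cdot D^su(x+z,y+z)\,d\nu(x,y)
\]
is continuous and vanishes at infinity, and $u=U$ a.e. in $\rn$.
\end{proposition}

\begin{proof}
Write $F=D^su$. If $\Phi$ is either $K$ or $F$, then $(|\Phi|-t)_+\in L^1(\nu)$ for every $t>0$. Hence, for every compact set $E$ disjoint from the diagonal,
\begin{equation}\label{tail}
\int_E|\Phi|\,d\nu<\infty,\qquad\lim_{|z|\to\infty}\int_{E+(z,z)}|\Phi|\,d\nu=0 .
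\end{equation}
In particular, $u$ is locally integrable also when $m=0$. Continuous functions with compact support off the diagonal are dense in $L^{p,1}(\nu)$. If $F$ is replaced by one of them, $U$ is continuous and vanishes at infinity, by \eqref{tail} for $K$. By \eqref{holder}, the same is true for $F$ itself.

Let $\eta\in C_c^\infty(\rn)$, let $\partial^\alpha=\partial_i\partial^\beta$ with $|\beta|=m$, and set $v=u*\partial^\alpha\eta$. Then $v$ is smooth, and
\[
D^sv(x,y)=\int_{\rn}\partial^\alpha\eta(z)F(x-z,y-z)\,dz
\]
belongs to $L^{p,1}(\nu)$ by Minkowski's inequality. Choose $\psi\in C_c^\infty(\rn)$ with integral $1$ and support disjoint from that of $\eta(-\,\cdot)$. Since $\partial_i\eta$ has integral $0$,
\[
v(z)=\int_{\rn}\int_{\rn}(\partial_i\eta)(-x)\,\psi(y)\big(\partial^\beta u(x+z)-\partial^\beta u(y+z)\big)\,dx\,dy .
\]
By \eqref{tail} for $F$, the function $v$ vanishes at infinity. Lemma \ref{frullani}, applied to the translates of $v$, and Fubini's theorem now give $u*\partial^\alpha\eta=U*\partial^\alpha\eta$. Therefore, all derivatives of order $m+1$ of $u-U$ vanish, and $u-U$ is a polynomial. Since it decays, it is zero.
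\end{proof}

\section{Estimates for level sets}\label{level}

In this section $c$ and $C$ denote positive constants depending only on $n$. For $0<\alpha<n$, let $\mathcal L_\alpha$ be the class of non-decreasing functions $\Lambda:(0,\infty)\to(0,\infty)$ such that $a^{\frac\alpha n-1}\Lambda(a)$ is non-increasing. Such functions are continuous. We set $\Lambda(0)=0$, and define $\Lambda(\infty)$ as a limit.

\begin{proposition}\label{P:level}
Let $u\in V^s_dX$ for some $X$, and let $\mu(t)=\nu_s(\{|D^su|>t\})$. For every $\Lambda\in\mathcal L_s$,
\begin{equation}\label{leveleq}
\int_0^\infty\Lambda(\mu_u(t))\,dt\le C\int_0^\infty\mu(t)^{\frac sn}\Lambda(\mu(t))\,dt .
\end{equation}
\end{proposition}

The proof is split into a first-order and a fractional step. Both use Ryff's theorem \cite[Chapter 2, Corollary 7.6]{BS}: if $w\ge0$ decays, there is a measure-preserving map $\rho:\{w>0\}\to(0,\mu_w(0))$ such that $w=w^*\circ\rho$ a.e. on $\{w>0\}$. Thus $\{w>t\}=\{\rho<\mu_w(t)\}$, up to a null set, for $t>0$.

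\begin{lemma}\label{L:one}
Let $n\ge2$ and $\Lambda\in\mathcal L_1$. If $w\in W^{1,1}_{\rm loc}(\rn)$ is non-negative and decays, then
\[
\int_0^\infty\Lambda(\mu_w)\,dt\le C\int_0^\infty\mu_{\nabla w}^{1/n}\,\Lambda(\mu_{\nabla w})\,dt .
\]
\end{lemma}

\begin{proof}
The function $k(a)=a^{\frac1n-1}\Lambda(a)$ is non-increasing, and $\int_0^ak\le na^{1/n}\Lambda(a)$. One has $\rho=\mu_w\circ w$ a.e. outside the countably many level sets $\{w=t\}$ of positive measure, and $\nabla w=0$ a.e. on these sets. The coarea formula and the isoperimetric inequality give
\[
\int_{\{w>0\}}|\nabla w|\,k(\rho)\,dx\ge n\omega_n^{1/n}\int_0^\infty\Lambda(\mu_w)\,dt .
\]
Since $(k\circ\rho)^*\le k$, the conclusion follows from \eqref{HL}.
\end{proof}

\begin{lemma}\label{L:frac}
Let $0<\sigma<1$, $\Lambda\in\mathcal L_\sigma$ and $\Psi(a)=a^{\sigma/n}\Lambda(a)$. If $w\ge0$ decays and $\mu(t)=\nu_\sigma(\{|D^\sigma w|>t\})$, then
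\[
\int_0^\infty\Lambda(\mu_w)\,dt\le C\int_0^\infty\Psi(\mu)\,dt .
\]
\end{lemma}

\begin{proof}
Since $\Psi$ is non-decreasing and $\Psi(a)/a$ is non-increasing, its least concave majorant $\widehat\Psi$ obeys $\Psi\le\widehat\Psi\le2\Psi$; see \cite[Chapter 2, Proposition 5.10]{BS}. The function $k(a)=\widehat\Psi'(a)+\sigma\Psi(a)/a$ is non-increasing, and
\begin{equation}\label{kprim}
\int_0^ak\le(2+n)\Psi(a).
\end{equation}
Set $\varepsilon=2^{-1/(1-\sigma)}$, $M=64^{1/\sigma}$ and $r(a)=(a/\omega_n)^{1/n}$. On the set
\[
\mathcal D=\{(x,y):\ w(x)>0,\ |x-y|>\varepsilon\,r(\rho(x))\}
\]
define
\[
h(x,y)=\max\{\rho(x),\ \omega_n(|x-y|/M)^n\},\qquad Z=k(h),
\]
and let $Z=0$ elsewhere. For $a>0$,
\[
\nu_\sigma(\mathcal D\cap\{h<a\})\le\sigma(1-\sigma)\,n\omega_n\int_0^a\log\frac{M\,r(a)}{\varepsilon\,r(b)}\,db\le\beta a,
\]
where $\beta=\max\{1,5n\omega_n\}$. Hence the rearrangement of $Z$ with respect to $\nu_\sigma$ does not exceed $k(\cdot/\beta)$. By \eqref{HL} and \eqref{kprim},
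\[
\int_{\R^{2n}}|D^\sigma w|\,Z\,d\nu_\sigma\le\beta(2+n)\int_0^\infty\Psi(\mu)\,dt .
\]
By the layer-cake formula for $(w(x)-w(y))_+$, it remains to prove that
\begin{equation}\label{claim}
\mathcal I:=\sigma(1-\sigma)\int_E\int_{\rn\setminus E}\frac{Z(x,y)}{|x-y|^{n+\sigma}}\,dy\,dx\ge c\,\Lambda(a)
\end{equation}
whenever $E=\{w>t\}$, $t>0$, has measure $a>0$.

Write $R=r(a)$ and $\mathcal R_i=\{2^{i+2}R<|z|<2^{i+3}R\}$ for $i\in\mathbb Z$. Note that $R^{-\sigma}\Psi(a)\ge c\Lambda(a)$. If $i\ge0$, then $|\mathcal R_i|\ge2a$, whence
\begin{equation}\label{ann}
\int_{\{z\in\mathcal R_i:\ x+z\notin E\}}|z|^{-n-\sigma}dz\ge c\,2^{-i\sigma}R^{-\sigma}\qquad\text{for every }x.
\end{equation}

\emph{Large scales.} Let $0\le i\le1/\sigma$. There are at least $1/\sigma$ such integers. If $4^{-n/\sigma}a<\rho(x)<a$ and $z\in\mathcal R_i$, then $\varepsilon r(\rho(x))<|z|<16^{1/\sigma}R\le Mr(\rho(x))$. Hence $Z(x,x+z)=k(\rho(x))$. Moreover,
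\[
\int_{4^{-n/\sigma}a}^ak\ge\widehat\Psi(a)-\widehat\Psi(4^{-n/\sigma}a)\ge\Psi(a)-2\cdot\tfrac14\Psi(a)=\tfrac12\Psi(a).
\]
Summing \eqref{ann} over $i$ gives $\mathcal I\ge c(1-\sigma)\Lambda(a)$.

\emph{Small scales.} Let $-1/(1-\sigma)\le i\le0$. There are at least $1/(1-\sigma)$ such integers. If $x\in E$ and $z\in\mathcal R_i$, then $\varepsilon R<|z|<MR$. Hence $Z(x,x+z)\ge k(a)\ge\sigma\Psi(a)/a$. The function $\delta(z)=|\{x\in E:x+z\notin E\}|$ satisfies the standard doubling inequality $\delta(2z)\le2\delta(z)$. By this and \eqref{ann},
\[
\int_{\mathcal R_i}\frac{\delta(z)}{|z|^{n+\sigma}}\,dz\ge2^{i(1-\sigma)}\int_{\mathcal R_0}\frac{\delta(z)}{|z|^{n+\sigma}}\,dz\ge c\,aR^{-\sigma}.
\]
Summing over $i$ gives $\mathcal I\ge c\,\sigma^2\Lambda(a)$.

Since $\max\{1-\sigma,\sigma^2\}\ge\frac14$, inequality \eqref{claim} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:level}]
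The function $\Lambda_j(a)=a^{j/n}\Lambda(a)$ belongs to $\mathcal L_{s-j}$ for $0\le j\le m$, and $\mathcal L_{s-j}\subset\mathcal L_1$ if $j<m$. For $j=0,\dots,m-1$, apply Lemma \ref{L:one} to $\Lambda_j$ and $w=|\nabla^ju|$, noting that $|\nabla w|\le|\nabla^{j+1}u|$. Then apply Lemma \ref{L:frac} to $\Lambda_m$ and $w=|\nabla^mu|$, noting that $|D^\sigma w|\le|D^su|$. Chaining these inequalities, at most $n$ in number, gives \eqref{leveleq}.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{T1}]
The continuity, the behaviour at infinity and inequality \eqref{T1eq} follow from Proposition \ref{P:rep} and \eqref{holder}.

To prove sharpness, fix a radial $\phi\in C_c^\infty(\rn)$ equal to $1$ near $0$. By \eqref{bump}, $D^s\phi\in L^{p,1}(\nu)$. For $T>1$ set
\[
u_T(x)=\int_1^T\phi(x/t)\frac{dt}t,\qquad\mathcal M_T\Phi(\zeta)=\int_1^Tt^{-s}\Phi(\zeta/t)\frac{dt}t .
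\]
Then $u_T\in C_c^\infty(\rn)$, $u_T(0)=\log T$ and $D^su_T=\mathcal M_T(D^s\phi)$. The map $\Phi\mapsto t^{-s}\Phi(\cdot/t)$ is an isometry of $L^{p,1}(\nu)$, so that
\begin{equation}\label{MT}
\|\mathcal M_T\Phi\|_{p,1}\le\|\Phi\|_{p,1}\log T .
\end{equation}

Let $\varepsilon>0$. Choose $j$ so large that the cone
\[
\mathcal C=\{(x,y):\ |x|/j\le|y|\le j|x|,\ |x-y|\ge|x|/j\}
\]
and the function $\Phi=\chi_{\mathcal C}D^s\phi$ satisfy $\|D^s\phi-\Phi\|_{p,1}<\varepsilon$. Then $\varsigma(\mathcal C\cap\Sigma)<\infty$, and $\Phi$ is bounded and supported in $\{1/R\le|x|\le R\}$ for some $R>1$. Below, constants may depend on everything except $T$, and $T>R^2$. For $\omega\in\Sigma$,
\[
\mathcal M_T\Phi(r\omega)=r^{-s}\int_{r/T}^r\tau^s\Phi(\tau\omega)\frac{d\tau}\tau .
\]
This function is bounded by $c\,r^{-s}\chi_{\mathcal C}$, and vanishes unless $1/R\le r\le RT$. Hence its restrictions to $\{r\le R\}$ and to $\{r\ge T/R\}$ have bounded norms in $L^{p,1}(\nu)$. On $\{R<r<T/R\}$ it equals $\chi_{\mathcal C}G$, by \eqref{fru}. The rearrangement of this last piece does not exceed $\min\{c,G^*\}\chi_{(0,cT^n)}$. Owing to \eqref{GK},
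\[
\|\mathcal M_T\Phi\|_{p,1}\le O(1)+\Big(\frac{\gamma_{n,s}}n\Big)^{1/p}\int_1^{cT^n}\frac{d\tau}\tau=\frac{\log T}{C_{n,s}}+O(1).
\]
Applying \eqref{MT} to $D^s\phi-\Phi$, we obtain $\limsup_{T\to\infty}\|D^su_T\|_{p,1}/u_T(0)\le C_{n,s}^{-1}+\varepsilon$. Since $\varepsilon$ is arbitrary, $C_{n,s}$ is optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The upper bound in \eqref{T2eq} follows from \eqref{T1eq} and \eqref{N}. The cases of equality follow from Theorem \ref{T1} and the definition of $\theta_{n,s}$.

For the lower bound, write $X_0=L^1\cap L^\infty$, and let $v\in V^s_dX_0$ satisfy $\|D^sv\|_{X_0}\le1$. By Theorem \ref{T1}, after a translation and a change of sign, we may assume that $v(0)=\|v\|_{L^\infty}$. By \eqref{dil}, $D^sv_a\prec\chi_{(0,a)}$. Given a step function \eqref{step}, the function $u=\sum_ic_iv_{a_i}$ is continuous and obeys
\[
D^su\prec f,\qquad u(0)=v(0)\sum_ic_ia_i^{1/p}=\frac{v(0)}p\|f\|_{p,1}.
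\]
Taking suprema over $f$ and $v$ gives $S(X)\ge S(X_0)N(X)/p$, as required.

\smallskip\noindent(i) Let $s<1$, let $v$ be as above, and set $M=v(0)$. Since $|v(x)-v(y)|\le|x-y|^s$, the set $\{v>t\}$ contains the open ball of radius $(M-t)^{1/s}$ centered at $0$, for $0<t<M$. The layer-cake formula and \eqref{iso} give
\[
1\ge\int_{\R^{2n}}|D^sv|\,d\nu\ge P_{n,s}\int_0^M(M-t)^{p-1}dt=\frac{P_{n,s}M^p}p .
\]
Equality holds throughout for the admissible function $v(x)=(M-|x|^s)_+$ with $M^p=p/P_{n,s}$. Thus $S(X_0)=(p/P_{n,s})^{1/p}$, which is the formula in \eqref{theta}.

We now estimate $P_{n,s}$ and $\gamma_{n,s}$. Since $(1-t^2)^{\frac{n-1}2}\ge\frac12$ for $|t|<n^{-1/2}$, one has $\omega_{n-1}\le\sqrt n\,\omega_n$. H\"older's inequality in \eqref{P} gives
\[
sP_{n,s}\le\frac{2n\omega_n}{1-s}\,\omega_{n-1}^s\,\omega_n^{1-s}\le\frac{2n\omega_n^2}{1-s}\sqrt n .
\]
The convexity of $j\mapsto\log(1+k/j)$ implies that
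\[
\binom{n+k-1}k=\prod_{j=1}^{n-1}\Big(1+\frac kj\Big)\ge\Big(1+\frac{2k}n\Big)^{n-1}.
\]
The trapezoidal rule for convex functions then yields
\[
\sum_{k=0}^\infty\binom{n+k-1}k\Big(1+\frac{2k}n\Big)^{-p}\ge\frac12+\int_0^\infty\Big(1+\frac{2t}n\Big)^{n-1-p}dt=\frac1{2(1-s)} .
\]
Also, $\Gamma(p+1)n^{-p}\ge\sqrt{2\pi p}\,(\e s)^{-p}$ by Stirling's inequality. From \eqref{series} we deduce that
\[
\frac{\gamma_{n,s}}{sP_{n,s}}\ge\sqrt{\frac{\pi p}{2n}}\,(\e s)^{-p}>(\e s)^{-p},
\]
that is, $\theta_{n,s}>1/\e$. As $s\to0^+$, the last series tends to $1$, $sP_{n,s}\to2n\omega_n^2$, and $s\,\Gamma(p+1)^{1/p}/n\to1/\e$. Hence $\theta_{n,s}\to1/\e$.

\smallskip\noindent(ii) By (i), we may assume that $s>1$, so that $1<p<n$. Constants now depend only on $n$. A fixed function $\phi$, dilated by $a=\sigma(1-\sigma)$, shows via \eqref{dil} and \eqref{bump} that $S(X_0)\ge c(\sigma(1-\sigma))^{1/p}$. Next, $|\ell(y)|=|y|^{-m}|\ell(e_1)|$ and $|\ell(e_1)|\ge(m-1)!\ge1$. If $y=e_1+z$ with $z\cdot e_1\ge|z|/2$, then
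\[
|\ell(e_1)-\ell(y)|\ge1-|y|^{-1}\ge\tfrac13\min\{|z|,1\}.
\]
Therefore,
\[
\gamma_{n,s}\ge c\int_0^\infty\min\{t,1\}^p\,t^{-\sigma p}\frac{dt}t=\frac c{p\,\sigma(1-\sigma)} .
\]
Hence $\theta_{n,s}=p^{-1}n^{1/p'}\gamma_{n,s}^{1/p}S(X_0)\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $J(u)=\int A(|D^su|)\,d\nu$. One has $\|D^su\|_{L^A}\le1$ if and only if $J(u)\le1$. Moreover, $J(u_a)=aJ(u)$ and $\|u_a\|_{L^\infty}=a^{1/p}\|u\|_{L^\infty}$. Hence $S(L^A)$ is the best constant in \eqref{modular}. Theorem \ref{T2} and \eqref{amemiya} give \eqref{T3eq} with a weak inequality on the right. The Young function singled out in the statement has $L^A=L^1\cap L^\infty$, with equal norms, and so attains the lower bound.

\smallskip\noindent\emph{The supremum is $1$.} Given $\varepsilon\in(0,1)$, Theorem \ref{T1} provides a non-zero $u\in C_c^\infty(\rn)$ such that $F=D^su$ obeys $\|u\|_{L^\infty}\ge(1-\varepsilon)C_{n,s}\|F\|_{p,1}$. Define $A$ through
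\[
\widetilde A(t)=\int_0^tF^*(\tau^{-p'})\,d\tau .
\]
The integrand is bounded, non-decreasing and non-trivial, so $A$ is a Young function. The case of equality in Young's inequality gives $F^*(r)r^{-1/p'}=A(F^*(r))+\widetilde A(r^{-1/p'})$. Integrating, and using the weighted arithmetic-geometric mean inequality, we find that
\[
\|F\|_{p,1}=J(u)+p'I(A)\ge\big(pJ(u)\big)^{1/p}\big((p')^2I(A)\big)^{1/p'}.
\]
In particular, $I(A)$ and $J(u)$ are finite. Since $0<\|u\|_{L^\infty}\le S(L^A)J(u)^{1/p}$, the ratio in \eqref{T3eq} is at least $1-\varepsilon$.

\smallskip\noindent\emph{The value $1$ is not attained.} Assume, by contradiction, that $S(L^A)=C_{n,s}N(L^A)$ for some $A$ with $I(A)<\infty$. Then $\widetilde A$ is finite-valued. By \eqref{amemiya} and \eqref{GK}, there exists $\lambda>0$ such that
\begin{equation}\label{lam}
S(L^A)=\frac1\lambda\Big(1+\int_{\R^{2n}}\widetilde A(\lambda|K|)\,d\nu\Big).
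\end{equation}
Let $\Omega$ be the open cone of the triples $(x_1,x_2,x_3)$ of non-zero points such that the values $\ell(x_j)$ are pairwise distinct. With indices taken modulo $3$, set
\[
v_j=\ell(x_j)-\ell(x_{j+1})\ne0,\qquad g_j=|G(x_j,x_{j+1})|>0 .
\]
For $\psi\in C_c^\infty(\Omega;\R^{n^m})$, define
\[
Z(x,y)=|x-y|^{n+\sigma}\int_{\rn}\big(\psi(x,y,z)+\psi(z,x,y)+\psi(y,z,x)\big)\,dz .
\]
The increments of $\nabla^mu$ around a triangle add up to zero, so $\int Z\cdot D^su\,d\nu=0$ for every $u\in V^{s,A}_d(\rn)$. Thus $K$ can be replaced by $K+\varepsilon Z$ in Proposition \ref{P:rep}, for any $\varepsilon\in\R$. By Young's inequality,
\[
S(L^A)\le\frac1\lambda\Big(1+\int_{\R^{2n}}\widetilde A(\lambda|K+\varepsilon Z|)\,d\nu\Big).
\]
In view of \eqref{lam}, the right-hand side has a minimum at $\varepsilon=0$.

The function $Z$ is bounded, and its support is a compact set off the diagonal on which $K$ is continuous and does not vanish. The function $\widetilde A$ is locally Lipschitz and differentiable outside a countable set. The sets $\{|K|=t\}$, $t>0$, are null by \eqref{GK}. Hence we may differentiate under the integral sign at $\varepsilon=0$. Since $\psi$ is arbitrary, we obtain
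\[
\sum_{j=1}^3\varphi(g_j)\,v_j=0\quad\text{a.e. in }\Omega,\qquad\text{where}\quad\varphi(t)=\frac{\widetilde a(\lambda\gamma_{n,s}^{-1}t^{p-1})}t .
\]
Dilating a triple by $r$ multiplies each $v_j$ by $r^{-m}$ and each $g_j$ by $r^{-s}$. By Fubini's theorem, for a.e. triple in $\Omega$,
\begin{equation}\label{func}
\sum_{j=1}^3\varphi(tg_j)\,v_j=0\qquad\text{for a.e. }t>0 .
\end{equation}
A change of variables shows that $\int_0^\infty\varphi(t)\frac{dt}t$ is a positive multiple of $\int_0^\infty\widetilde a(\tau)\tau^{-p'}d\tau=p'I(A)\in(0,\infty)$. Hence the Mellin transform $\xi\mapsto\int_0^\infty\varphi(t)t^{i\xi}\frac{dt}t$ is continuous, and does not vanish near $\xi=0$. Transforming \eqref{func} gives $\sum_jg_j^{-i\xi}v_j=0$ for $\xi$ near $0$.

Distinct exponentials are linearly independent on every interval, and no $v_j$ is zero. It follows that $g_1=g_2=g_3$ for a.e. triple, and by continuity for every triple, in $\Omega$. However, $(e_1,2e_1,4e_1)\in\Omega$, and at this triple $g_2=2^{-s}g_1$. This is a contradiction.
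\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
In this proof, $c$ depends only on $n$, and rearrangements on $\R^{2n}$ are taken with respect to $\nu_s$.

Fix a non-negative $\phi\in C_c^\infty(\rn)$ equal to $1$ on the ball of measure $1$ centered at $0$. By \eqref{dil} and \eqref{bump}, $D^s\phi_a\prec c\,\chi_{(0,a)}$. Given a step function \eqref{step}, set $u=\sum_ic_i\phi_{a_i}$. Then $D^su\prec cf$, and $u(x)\ge T_sf(\omega_n|x|^n)$ for $x\neq0$, by \eqref{Ts}. Hence $\|T_sf\|_Y\le cS\|f\|_X$. By monotone convergence, $H\le cS$.

Conversely, assume that $H<\infty$. Let $g\ge0$ be non-increasing, bounded, non-trivial and of bounded support, with $\|g\|_{Y'}\le1$. Set $W(a)=\int_0^ag$. In the spirit of the supremum operators of \cite{KP}, define
\[
\Lambda(a)=\sup_{b\ge a}\Big(\frac ab\Big)^{1-\frac sn}W(b)=\sup_{\lambda\ge1}\lambda^{\frac sn-1}W(\lambda a).
\]
These two expressions show that $\Lambda\in\mathcal L_s$ and $\Lambda\ge W$. Let
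\[
\Psi(a)=a^{\frac sn}\Lambda(a)=\sup_{b\ge a}\frac ab\,b^{\frac sn}W(b).
\]
For $u\in V^s_dX$, with $F=D^su$, Proposition \ref{P:level} gives
\begin{equation}\label{dual}
\int_0^\infty u^*g\,dr=\int_0^\infty W(\mu_u)\,dt\le c\int_0^\infty\Psi(\mu_F)\,dt .
\end{equation}

Let $f$ be a step function \eqref{step}, and choose any $b_i\ge a_i$. The step function $f_1=\sum_ic_i\frac{a_i}{b_i}\chi_{(0,b_i)}$ satisfies $f_1\prec f$. By \eqref{Ts},
\[
\sum_ic_i\frac{a_i}{b_i}\,b_i^{\frac sn}W(b_i)=\int_0^\infty g\,T_sf_1\,dr\le H\|f_1\|_X\le H\|f\|_X .
\]
Taking the supremum over the $b_i$ yields
\[
\int_0^\infty\Psi(\mu_f)\,dt=\sum_ic_i\Psi(a_i)\le H\|f\|_X .
\]
Letting $f$ increase to $F^*$, we infer that the right-hand side of \eqref{dual} is at most $cH[u]_{s,X}$. The supremum over $g$ of the left-hand side is $\|u\|_Y$. Hence $S\le cH$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACPS_frac} A. Alberico, A. Cianchi, L. Pick and L. Slav\'ikov\'a, \textit{Fractional Orlicz-Sobolev embeddings}, J. Math. Pures Appl. \textbf{149} (2021), 216--253.

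\bibitem{ACPS} A. Alberico, A. Cianchi, L. Pick and L. Slav\'ikov\'a, \textit{Boundedness of functions in fractional Orlicz-Sobolev spaces}, Nonlinear Anal. \textbf{230} (2023); arXiv:2207.10597.

\bibitem{ACPS_mod} A. Alberico, A. Cianchi, L. Pick and L. Slav\'ikov\'a, \textit{On the modulus of continuity of fractional Orlicz-Sobolev functions}, arXiv:2401.14667.

\bibitem{ACPS_camp} A. Alberico, A. Cianchi, L. Pick and L. Slav\'ikov\'a, \textit{Fractional Orlicz-Sobolev embeddings into Campanato type spaces}, arXiv:2506.13669.

\bibitem{AL} F. J. Almgren and E. H. Lieb, \textit{Symmetric decreasing rearrangement is sometimes continuous}, J. Amer. Math. Soc. \textbf{2} (1989), 683--773.

\bibitem{BS} C. Bennett and R. Sharpley, \textit{Interpolation of operators}, Academic Press, Boston, 1988.

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, \textit{Limiting embedding theorems for $W^{s,p}$ when $s\uparrow1$ and applications}, J. Anal. Math. \textbf{87} (2002), 77--101.

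\bibitem{Ci96} A. Cianchi, \textit{Continuity properties of functions from Orlicz-Sobolev spaces and embedding theorems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{23} (1996), 575--608.

\bibitem{Ci04} A. Cianchi, \textit{Optimal Orlicz-Sobolev embeddings}, Rev. Mat. Iberoamericana \textbf{20} (2004), 427--474.

\bibitem{CP} A. Cianchi and L. Pick, \textit{Sobolev embeddings into BMO, VMO, and $L_\infty$}, Ark. Mat. \textbf{36} (1998), 317--340.

\bibitem{DPQ} L. M. Del Pezzo and A. Quaas, \textit{The fundamental solution of the fractional $p$-Laplacian}, arXiv:2307.07621.

\bibitem{EKP} D. E. Edmunds, R. Kerman and L. Pick, \textit{Optimal Sobolev imbeddings involving rearrangement-invariant quasinorms}, J. Funct. Anal. \textbf{170} (2000), 307--355.

\bibitem{FBS} J. Fern\'andez Bonder and A. M. Salort, \textit{Fractional order Orlicz-Sobolev spaces}, J. Funct. Anal. \textbf{277} (2019), 333--367.

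\bibitem{FBS2} J. Fern\'andez Bonder and A. M. Salort, \textit{Fractional order Orlicz-Sobolev spaces revisited}, arXiv:2611.28950.

\bibitem{FS} R. L. Frank and R. Seiringer, \textit{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. \textbf{255} (2008), 3407--3430.

\bibitem{HM} H. Hudzik and L. Maligranda, \textit{Amemiya norm equals Orlicz norm in general}, Indag. Math. \textbf{11} (2000), 573--585.

\bibitem{KP} R. Kerman and L. Pick, \textit{Optimal Sobolev imbeddings}, Forum Math. \textbf{18} (2006), 535--570.

\bibitem{LW} P. L. Le and Z. Wei, \textit{The sharp Trudinger-Moser exponent in Sobolev-Slobodeckij spaces}, arXiv:2611.30915.

\bibitem{MS} V. Maz'ya and T. Shaposhnikova, \textit{On the Bourgain, Brezis, and Mironescu theorem concerning limiting embeddings of fractional Sobolev spaces}, J. Funct. Anal. \textbf{195} (2002), 230--238.

\bibitem{Mihula} Z. Mihula, \textit{Embeddings of homogeneous Sobolev spaces on the entire space}, arXiv:1908.03384.

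\bibitem{PR} E. Parini and B. Ruf, \textit{On the Moser-Trudinger inequality in fractional Sobolev-Slobodeckij spaces}, arXiv:1607.07681.

\bibitem{Shafrir} I. Shafrir, \textit{The best constant in the embedding of $W^{N,1}(\mathbb R^N)$ into $L^\infty(\mathbb R^N)$}, arXiv:1706.06928.

\bibitem{SS} I. Shafrir and D. Spector, \textit{Best constants for two families of higher order critical Sobolev embeddings}, arXiv:1804.07025.

\bibitem{Talenti} G. Talenti, \textit{An embedding theorem}, in: Partial differential equations and the calculus of variations, Vol. II, Birkh\"auser, Boston, 1989.

\end{thebibliography}

\end{document}
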